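# A short proof of the structure theorem for projective parabolic geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frost attached to a self-dual symmetric R-space $H\cdot\mathfrak q$ a smaller symmetric R-space $G\cdot\mathfrak p$, a Jordan algebra $\mathbb W$, and a $\mathbb Z^2$-grading of $\mathfrak h$ with explicit brackets. We derive this structure from one root reflection and one trace identity. The Jordan algebra is a consequence of the argument, and no Jordan theory is assumed. The same trace identity gives a proof, without case analysis, of Frost's theorem relating compatible and Einstein metrics to solutions of the first BGG operator of $\mathbb W$.

## 1 Introduction

Given a projective class of connections, one may ask whether it contains a Levi-Civita connection. The answer is governed by a linear differential equation [8], whose normal solutions give the Einstein metrics [5]. The same holds in c-projective geometry [3]. Frost [9] treated these theories together with quaternionic and conformal geometry, starting from a Lie algebra larger than that of the flat model.

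**Definition.** Let $H\cdot\mathfrak q$ be a symmetric R-space, that is, a conjugacy class of parabolic subalgebras of $\mathfrak h$ with abelian nilradical. It is *self-dual* if $\mathfrak q$ is conjugate to an opposite parabolic. Let $\mathbb W:=\mathfrak h/\mathfrak q$, let $\mathfrak g$ be the semisimple part of the Levi factor of $\mathfrak q$, and let $\mathfrak p\le\mathfrak g$ be the stabiliser of a lowest weight line $L^*\le\mathbb W$. A *projective parabolic geometry* is a parabolic geometry modelled on $G\cdot\mathfrak p$, with $H\cdot\mathfrak q$ self-dual.

Write $T:=\mathfrak g/\mathfrak p$, assumed non-zero, and define $r,n$ by
$$m:=\dim T=rn,\qquad \dim\mathbb W=\tfrac12(n+1)(rn+2).$$
The main structural result of [9] is the following.

**Theorem A.** *Let $H\cdot\mathfrak q$ be self-dual. Then $G\cdot\mathfrak p$ is a symmetric R-space, and $\mathbb W$ is a unital semisimple Jordan algebra with three graded components as a $\mathfrak p$-representation. The Lie algebra $\mathfrak h$ has a $\mathbb Z^2$-grading with summands $\mathfrak h_{i,j}$ given by*
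$$\begin{array}{c|ccc}
 & j=1 & j=0 & j=-1\\ \hline
i=1 & h\in L^*\otimes B & Z\in L^*\otimes T & \lambda\in L^*\\
i=0 & X\in T & \mathfrak p^0\oplus\Bbbk & \alpha\in T^*\\
i=-1 & \ell\in L & \eta\in L\otimes T^* & \theta\in L\otimes B^*
\end{array}$$
*as representations of the Levi factor $\mathfrak p^0$, where $B\le S^2T$ and $B^*\le S^2T^*$ are irreducible. The brackets satisfy*
$$\begin{aligned}
[\lambda,X]&=\lambda X, & [\alpha,\ell]&=\ell\alpha,\\
[Z,\ell]&=-\ell Z, & [\lambda,\eta]&=-\lambda\eta,\\
[Z,\alpha]&=\alpha(Z), & [X,\eta]&=\eta(X),\\
[h,\alpha]&=h(\alpha,\cdot), & [X,\theta]&=\theta(X,\cdot),\\
[h,\eta]&=-h(\eta,\cdot), & [Z,\theta]&=-\theta(Z,\cdot),
\end{aligned}\tag{1.1}$$
*and, for $A\in\mathfrak p^0$,*
$$[A,\ell]=\frac{2\operatorname{tr}_TA}{r(n+1)}\,\ell,\qquad [\lambda,A]=\frac{2\operatorname{tr}_TA}{r(n+1)}\,\lambda.\tag{1.2}$$

The remaining entries of the bracket table [9, Table 7.1] record only the grading and the natural action of $\mathfrak p^0$.

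The second theorem is geometric. A metric of any signature is *compatible* if it takes values in $B^*$ and its Levi-Civita connection is a Weyl connection. It is *Einstein* if its Ricci tensor is a constant multiple of it.

**Theorem B.** *Consider a normal torsion-free projective parabolic geometry.*

1. *Each non-degenerate solution $h$ of the first BGG equation of $\mathbb W$ induces a compatible metric $g$. For $n>1$ this is a bijection onto the compatible metrics.*
2. *Such a solution is normal if and only if $g$ is Einstein. If $n>1$ or $m>2$, every compatible Einstein metric comes from a normal solution.*

The proof of Theorem A in [9] first builds a Jordan frame from strongly orthogonal roots, using results of Richardson, Röhrle and Steinberg [15]. It then applies Meyberg's construction [13] and Albert's Peirce decomposition. The proof of Theorem B passes through a prolongation connection, the classification of the geometries, and a case-by-case study of their Weyl curvature [9, Lem. 7.62]. We need none of these. Orthogonal roots occur only in the appendix, to check that our $r,n$ are those of [9].

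Several ingredients have antecedents. That the closed orbit in $\mathbb P(\mathbb W)$ is hermitian symmetric is classical over $\mathbb C$; see [11, §5]. The three components of $\mathbb W$ are Peirce spaces in the sense of [12], and form the first step of the descent in [14, 10]. The reflection we use appears in [9, Lem. 7.30], after the Jordan theory has been set up, and our Proposition 3.2 follows the calculation of [9, Thm. 7.37]. Frost reports that Burstall found a simpler proof that $G\cdot\mathfrak p$ is symmetric and $\mathbb W$ has three components [9, Rmk. 7.18]. We have not seen that proof, which may overlap with Proposition 3.1. The linearisation in Theorem B(1) is generalised in [4].

Our contribution is to begin with the reflection, and then to obtain the constant in (1.2), the Jordan unit and the Einstein condition from a single identity, Proposition 3.5.

**Overview.** Section 2 fixes the background. Theorem A is proved in Section 3, and Theorem B in Section 4.

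**Notation.** The ground field $\Bbbk$ is $\mathbb R$ or $\mathbb C$. Roots, irreducibility and Schur's lemma always refer to the complexification. We write $\kappa$ for the Killing form of $\mathfrak h$, and $\{e_i\},\{\varepsilon^i\}$ for dual bases of $T,T^*$.

## 2 Background

### 2.1 Lie theory

The constructions respect direct sums, so, as in [9], we take $\mathfrak h$ to be complex simple or a real form of such an algebra. The group $H$ is connected. An opposite parabolic $\hat{\mathfrak q}$ determines an element $\xi$ with eigenvalues $1,0,-1$ on the summands of
$$\mathfrak h=\mathbb W\oplus\mathfrak q^0\oplus\mathbb W^*.$$
Here $\mathfrak q=\mathfrak q^0\oplus\mathbb W^*$, $\hat{\mathfrak q}=\mathbb W\oplus\mathfrak q^0$, and $\mathfrak q^0=\mathfrak g\oplus\Bbbk\xi$ is an orthogonal sum. A lowest weight line is a $\Bbbk$-line $L^*\le\mathbb W$ whose stabiliser $\mathfrak p\le\mathfrak g$ is parabolic. We fix any Levi factor $\mathfrak p^0\le\mathfrak p$ and a Cartan subalgebra $\mathfrak t\le\mathfrak p^0\oplus\Bbbk\xi$ of $\mathfrak h$.

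### 2.2 Parabolic geometry

This subsection is needed only for Theorem B. We denote associated bundles by calligraphic letters.

On a normal torsion-free parabolic geometry with $\mathfrak p^\perp$ abelian, a Weyl structure splits the tractor bundle $\mathcal W$ into its graded components. It also provides a torsion-free Weyl connection $\nabla$ and a $T^*M$-valued $1$-form $\rho$, the normalised Ricci tensor. We use three standard facts [6, §§5.1–5.2].

- **(W1)** The tractor connection is $\nabla^{\mathbb W}_Xs=[X,s]+\nabla_Xs+[\rho_X,s]$.
- **(W2)** For each $1$-form $\alpha$ there is a Weyl structure in which the components of any section $s$ become those of $\exp(\operatorname{ad}\alpha)s$.
- **(W3)** If $R$ is the curvature of $\nabla$, the Ricci contraction of $R_{X,Y}+[X,\rho_Y]-[Y,\rho_X]$ vanishes.

Define $\partial:\Lambda^2T^*\otimes\mathbb W\to T^*\otimes\mathbb W$ by
$$\partial(\alpha\wedge\beta\otimes s)=\beta\otimes[\alpha,s]-\alpha\otimes[\beta,s].$$
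By the construction of the BGG operators [2, 7], a section of $\mathcal W/[T^*M,\mathcal W]$ solves the first BGG equation if and only if it has a lift $s$ with $\nabla^{\mathbb W}s\in\operatorname{im}\partial$. It is a *normal* solution if it has a parallel lift.

## 3 Algebraic structure

Subsection 3.1 constructs the grading, without using self-duality. In Subsection 3.2 self-duality supplies one non-degenerate element of $L\otimes B^*$. This element yields the trace identity in Subsection 3.3 and the Jordan algebra in Subsection 3.4.

### 3.1 The $\mathbb Z^2$-grading

The line $L^*$ is a root space, say for the root $\nu$. Let $L$ be the root space of $-\nu$, and let $\delta\in[L^*,L]$ be the coroot of $\nu$. Both are defined over $\Bbbk$, since $L^*$ is. As $\nu(\xi)=1$, the reflection in $\nu$ sends $\xi$ to
$$\xi':=\xi-\delta .$$
Therefore $\xi'$ also has eigenvalues $1,0,-1$. Let $\mathfrak h_{i,j}$ be the subspace on which $(\xi,\xi')$ acts by $(i,j)$. This is a $\mathbb Z^2$-grading supported in $|i|,|j|\le1$, and $\delta$ acts on $\mathfrak h_{i,j}$ by $i-j$.

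**Proposition 3.1.** *We have $\mathfrak h_{0,0}=\mathfrak p^0\oplus\Bbbk\xi$, $\mathfrak h_{0,-1}=\mathfrak p^\perp$, $\mathfrak h_{1,-1}=L^*$ and $\mathfrak h_{-1,1}=L$. In particular $\mathfrak p^\perp$ is abelian, so $G\cdot\mathfrak p$ is symmetric.*

*Proof.* Let $\gamma$ be a root of $\mathfrak g$. Its root space lies in $\mathfrak p$ exactly when it annihilates $L^*$. Since $\mathfrak p$ is parabolic, this holds for at least one of $\pm\gamma$. Thus $L^*$ is a highest or lowest weight line for the $\mathfrak{sl}_2$ of $\gamma$, and so $\mathfrak h_\gamma\le\mathfrak p$ if and only if $\nu(\gamma^\vee)\ge0$. This is equivalent to $\gamma(\xi')=-\gamma(\delta)\le0$, which proves the first two equalities.

Choose $\lambda\in L^*$ and $\ell\in L$ with $[\lambda,\ell]=\delta$. For $x\in\mathfrak h_{1,-1}$ we have $[\lambda,x]=0$, so
$$2x=[\delta,x]=[\lambda,[\ell,x]]\in[\lambda,\mathfrak h_{0,0}]\le L^*.$$
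Hence $\mathfrak h_{1,-1}=L^*$, and $\mathfrak h_{-1,1}=L$ by duality. ∎

Let $\langle\,,\rangle$ be the multiple of $\kappa$ with $\langle\delta,\delta\rangle=2$. We identify $T=\mathfrak h_{0,1}$ and $T^*=\mathfrak h_{0,-1}$, writing $\alpha(X):=\langle\alpha,X\rangle$ and $\ell\lambda:=\langle\ell,\lambda\rangle$. Invariance of the form gives $[\lambda,\ell]=(\ell\lambda)\delta$, and then, for $A\in\mathfrak h_{0,0}$,
$$[A,\ell]=-\langle\delta,A\rangle\ell,\qquad[\lambda,A]=-\langle\delta,A\rangle\lambda,\qquad\langle\delta,[X,\alpha]\rangle=-\alpha(X).\tag{3.1}$$
Elements $h\in\mathfrak h_{1,1}$ and $\theta\in\mathfrak h_{-1,-1}$ define bilinear forms
$$h(\alpha,\beta):=[[h,\alpha],\beta]\in L^*,\qquad\theta(X,Y):=[Y,[X,\theta]]\in L.\tag{3.2}$$
These are symmetric because $T$ and $T^*$ are abelian.

**Proposition 3.2.** *The first row of (1.1) defines isomorphisms $L^*\otimes T\cong\mathfrak h_{1,0}$ and $L\otimes T^*\cong\mathfrak h_{-1,0}$, under which all of (1.1) holds.*

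*Proof.* By linearity we may take $\ell\lambda=1$. Each step is the Jacobi identity, with one term vanishing by degree. First,
$$[[\lambda,X],\ell]=[\delta,X]=-X,\qquad[\lambda,[\ell,Z]]=[\delta,Z]=Z,$$
$$[\lambda,[\alpha,\ell]]=[\alpha,\delta]=-\alpha,\qquad[\ell,[\lambda,\eta]]=-[\delta,\eta]=\eta.$$
This gives the two isomorphisms and the second row. By (3.1),
$$[\lambda X,\alpha]=[\lambda,[X,\alpha]]=\alpha(X)\lambda,\qquad[X,\ell\alpha]=[[X,\alpha],\ell]=\alpha(X)\ell.$$
This is the third row, and it turns (3.2) into the fourth. The fifth follows from $[h,\ell\alpha]=[[h,\alpha],\ell]$ and $[\lambda X,\theta]=[\lambda,[X,\theta]]$. ∎

### 3.2 Structure of $\mathbb W$

From now on $H\cdot\mathfrak q$ is self-dual. Call $f\in\mathbb W^*$ *regular* if $(\operatorname{ad}f)^2:\mathbb W\to\mathbb W^*$ is invertible. The existence of regular elements is shown in [1, §4]; we include an argument.

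**Lemma 3.3.** *Some $\theta\in\mathfrak h_{-1,-1}$ is non-degenerate as a bilinear form.*

*Proof.* For $k\in H$, consider the block $\mathbb W\to\mathbb W^*$ of $\operatorname{Ad}k$. It is invertible when $k\cdot\hat{\mathfrak q}=\mathfrak q$. Its determinant is analytic on the connected group $H$, so the block is also invertible for some $k$ arbitrarily close to the identity. Write such a $k$ as $\exp(f)\exp(y)$ with $f\in\mathbb W^*$ and $y\in\hat{\mathfrak q}$. Since $\exp(y)$ preserves $\mathbb W$, and the block of $\exp(f)$ is $\frac12(\operatorname{ad}f)^2$, the element $f$ is regular.

Regularity is Zariski open, so we may assume that $f=\ell+\ell\alpha+\theta_0$ with $\ell\neq0$. Applying $\exp(-\operatorname{ad}\alpha)$ reduces this to a regular element $f=\ell+\theta$. For $Z\in\mathfrak h_{1,0}$, the grading and (1.1) give
$$(\operatorname{ad}f)^2Z=2[\theta,[\ell,Z]]=-2\,\theta(\ell Z,\cdot).$$
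Hence $\theta$ is non-degenerate. ∎

**Lemma 3.4.** *The $\mathfrak h_{0,0}$-representations $\mathfrak h_{1,1}$ and $\mathfrak h_{-1,-1}$ are irreducible.*

*Proof.* They are dual to each other, and non-zero by Lemma 3.3. Order the roots lexicographically, first by $\xi$ and then by $\xi'$. A highest weight vector for $\mathfrak h_{0,0}$ in $\mathfrak h_{1,1}$ is annihilated by $\mathbb W$ and $T$ for reasons of degree. It is therefore a highest root vector of $\mathfrak h$, and so is unique up to scale. ∎

### 3.3 Characterisation of $L$

Put $\sigma:=\xi+\xi'$ and $b:=\dim\mathfrak h_{1,1}$. The positive eigenspaces of $\sigma$ are $\mathfrak h_{1,1}$, with eigenvalue $2$, and
$$V:=\mathfrak h_{0,1}\oplus\mathfrak h_{1,0}=T\oplus(L^*\otimes T),$$
with eigenvalue $1$. Counting eigenvalues gives $\kappa(\sigma,\sigma)=4(2b+m)$ and $\kappa(\delta,\delta)=4(m+2)$. Since $\dim\mathbb W=b+m+1$, the definition of $n$ yields
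$$n=\frac{2b+m}{m+2},\qquad\langle\sigma,\sigma\rangle=2n.\tag{3.3}$$

**Proposition 3.5.** *For all $A\in\mathfrak h_{0,0}$,*
$$\operatorname{tr}_VA=r\langle\sigma,A\rangle.$$
*Both sides vanish if $A$ commutes with a non-degenerate $\theta\in\mathfrak h_{-1,-1}$.*

*Proof.* If $\theta$ is non-degenerate, (1.1) shows that $\operatorname{ad}\theta$ maps $V$ isomorphically onto $V^*=\mathfrak h_{-1,0}\oplus\mathfrak h_{0,-1}$. So if $[A,\theta]=0$, the traces of $A$ on $V$ and $V^*$ are equal. They are also opposite, and hence $\operatorname{tr}_VA=0$.

Now $\mathfrak h_{0,0}$ is reductive, and both sides of the identity vanish on its derived algebra. Both equal $2m$ at $A=\sigma$. By Lemma 3.4 the centre acts on $\mathfrak h_{1,1}$ by scalars, so it remains to treat those $A$ which annihilate $\mathfrak h_{1,1}$ and its dual. For these, Lemma 3.3 and the first paragraph give $\operatorname{tr}_VA=0$, and then
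$$\kappa(\sigma,A)=2\operatorname{tr}_VA+4\operatorname{tr}_{\mathfrak h_{1,1}}A=0.\qquad∎$$

**Corollary 3.6.** *Let $\mu:=\frac12(m+r)=\frac12r(n+1)$. Then (1.2) holds, and $\operatorname{tr}_T[X,\alpha]=\mu\,\alpha(X)$.*

*Proof.* By (3.1), $\operatorname{tr}_VA=2\operatorname{tr}_TA+m\langle\delta,A\rangle$. If $A\in\mathfrak p^0$ then $\langle\xi,A\rangle=0$, so $\langle\sigma,A\rangle=-\langle\delta,A\rangle$. Proposition 3.5 becomes $\operatorname{tr}_TA=-\mu\langle\delta,A\rangle$, and both claims follow from (3.1). ∎

*Remark 3.7.* It would not suffice to test (1.2) on the grading element of $\mathfrak p$, as in [9, Prop. 7.38], because the centre of $\mathfrak p^0$ can be two-dimensional. Nor can self-duality be dropped. For the grassmannian of $p$-planes in $\mathbb C^{p+q}$, we have $G\cdot\mathfrak p=\mathbb{CP}^{p-1}\times\mathbb{CP}^{q-1}$, and $L$ and $\Lambda^mT$ induce $\mathcal O(1,1)$ and $\mathcal O(p,q)$. When $2\le p<q$, the second is not a power of the first.

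### 3.4 Relation to Jordan algebras

The next argument is modelled on the first step in the usual proof of the Jacobson–Morozov theorem.

**Lemma 3.8.** *If $\theta\in\mathfrak h_{-1,-1}$ is non-degenerate, there is an $h\in\mathfrak h_{1,1}$ with $[h,\theta]=\sigma$. As bilinear forms, $h$ and $\theta$ are mutually inverse.*

*Proof.* By invariance, the orthogonal complement of $[\mathfrak h_{1,1},\theta]$ in $\mathfrak h_{0,0}$ is the centraliser of $\theta$. By Proposition 3.5 this centraliser is orthogonal to $\sigma$, so $\sigma=[h,\theta]$ for some $h$. Then (1.1) gives
$$X=[\sigma,X]=[h,[\theta,X]]=h(\theta(X,\cdot),\cdot).\qquad∎$$

Reversing the signs of $\xi$ and $\xi'$ shows likewise that the inverse of a non-degenerate $h\in\mathfrak h_{1,1}$ comes from $\mathfrak h_{-1,-1}$.

The product in the next proposition is the classical one; see [13].

**Proposition 3.9.** *For every $f\in\mathbb W^*$, the product $x\circ y:=\frac12[[x,f],y]$ makes $\mathbb W$ a Jordan algebra. For suitable $f$ it is unital and semisimple.*

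*Proof.* The product is commutative since $\mathbb W$ is abelian. Fix $x\in\mathbb W$ and put $f_k:=(\operatorname{ad}x)^kf$. Then $x\circ x=-\frac12f_2$, so multiplication by $x$ and by $x\circ x$ are the actions of $\frac12f_1$ and $\frac14[f_0,f_2]$. The element $[f_0,[f_0,f_1]]$ has $\xi$-degree $-2$ and so vanishes. Applying $(\operatorname{ad}x)^2$ to it and using the Jacobi identity gives
$$0=[f_2,[f_0,f_1]]+2[f_1,[f_0,f_2]]+[f_0,[f_1,f_2]]=3[f_1,[f_0,f_2]].$$
Thus the two multiplications commute, which is the Jordan identity.

Take $\theta,h$ as in Lemmas 3.3 and 3.8, and $\ell\lambda=1$. Put $e:=h+\lambda$ and $f:=\theta+\ell$; compare [9, Prop. 7.53]. Then $[e,f]=\sigma+\delta=2\xi$, so $e$ is a unit. Moreover $(e,2\xi,f)$ is an $\mathfrak{sl}_2$-triple, so $f$ is regular.

Multiplication by $x$ has trace $\frac14\kappa(\xi,[x,f])=\frac14\kappa(x,f)$. The trace form is therefore
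$$\tfrac14\kappa(x\circ y,f)=-\tfrac18\kappa\big((\operatorname{ad}f)^2x,y\big).$$
It is non-degenerate, so $\mathbb W$ is semisimple. ∎

*Proof of Theorem A.* By Lemmas 3.3 and 3.8, the equivariant maps $\mathfrak h_{1,1}\to L^*\otimes S^2T$ and $\mathfrak h_{-1,-1}\to L\otimes S^2T^*$ of (3.2) are non-zero. By Lemma 3.4 they are injective, and their images define $B$ and $B^*$. Since $B$ has non-degenerate elements, (1.1) shows that the $\mathfrak p^\perp$-filtration of $\mathbb W$ is
$$\mathbb W\supset(L^*\otimes T)\oplus L^*\supset L^*\supset0.$$
The other assertions are Propositions 3.1, 3.2 and 3.9 and Corollary 3.6. ∎

## 4 Calculus and associated BGG operators

We first express the bracket of $\mathfrak g$ through a projection onto $B^*$. This settles metrisability in Subsection 4.2 and diagonalises the map from $\rho$ to the Ricci tensor in Subsection 4.3.

### 4.1 Projective parabolic calculus

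Define an equivariant map $\pi:T^*\otimes T^*\to B^*$ by $\ell\,\pi(\alpha\otimes\beta):=[\alpha,[\beta,\ell]]$. It is symmetric in $\alpha,\beta$. The first formula below is dual to one in [9, Rmk. 7.41].

**Lemma 4.1.** *We have*
$$\pi(\alpha\otimes\beta)(X,Y)=\alpha(X)\beta(Y)+\beta(X)\alpha(Y)-\beta([[X,\alpha],Y]),\tag{4.1}$$
$$\textstyle\sum_i\pi(\varepsilon^i\otimes\beta)(e_i,\cdot)=(m+1-\mu)\beta.\tag{4.2}$$
*Moreover $\pi$ acts on $B^*$ by the scalar $r$.*

*Proof.* By (1.1) and (3.1),
$$[X,[\alpha,\ell\beta]]=[[X,\alpha],\ell\beta]+[\alpha,\beta(X)\ell]=\ell\big([[X,\alpha],\beta]+\alpha(X)\beta+\beta(X)\alpha\big),$$
which is (4.1). By symmetry in $\alpha,\beta$ and in $X,Y$, we have $\beta([[X,\alpha],Y])=\alpha([[Y,\beta],X])$. Contracting $\alpha$ with $X$ and using Corollary 3.6 gives (4.2).

A second contraction gives $\operatorname{tr}\pi=m(m+1-\mu)=\frac12m(m+2-r)$, which equals $rb$ by (3.3). Since $\pi$ takes values in $B^*$ and is scalar there by Schur's lemma, that scalar is $r$. ∎

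### 4.2 Metrisability

The following lemma is needed only for the surjectivity in Theorem B(1).

**Lemma 4.2.** *If $n>1$, then $\operatorname{im}\partial$ contains $T^*\otimes L^*$ and the trace-free part of $T^*\otimes L^*\otimes T$.*

*Proof.* By (3.3) we have $b>1$, so $m\ge2$. Hence the elements $\partial(\alpha\wedge\beta\otimes Z)=\beta(Z)\alpha-\alpha(Z)\beta$ span $T^*\otimes L^*$.

Next, $\partial(\alpha\wedge\beta\otimes h)=\alpha\otimes h(\beta,\cdot)-\beta\otimes h(\alpha,\cdot)$. Up to a factor $L$, the annihilator of these elements is the space $\mathfrak u$ of those $\Phi\in\mathfrak{gl}(T^*)$ which are self-adjoint for every form in $B$. We must show that $\mathfrak u$ consists of scalars.

Let $\Phi\in\mathfrak u$. Since $\langle h,[\alpha,[\beta,\ell]]\rangle=\ell\,h(\alpha,\beta)$, we have $\pi(\alpha\otimes\Phi\beta)=\pi(\Phi\alpha\otimes\beta)$. Put $\alpha=\varepsilon^i$ and contract with $e_i$. Lemma 4.1 gives
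$$(m-\mu)\Phi\beta=(\operatorname{tr}\Phi)\beta+[A,\beta],\qquad A:=\textstyle\sum_i[e_i,\Phi\varepsilon^i].$$
Here $m-\mu=\frac12r(n-1)\ne0$. Thus $\mathfrak u$ lies in the image $\mathfrak l$ of $\mathfrak h_{0,0}$ in $\mathfrak{gl}(T^*)$, which is reductive and contains the scalars.

Since $B$ is $\mathfrak l$-invariant, $\mathfrak u$ is an ideal of $\mathfrak l$. Fix a non-degenerate $h\in B$. An element of $[\mathfrak u,\mathfrak u]\le\mathfrak u$ is both skew-adjoint and self-adjoint for $h$, and so vanishes. Hence $\mathfrak u$ is an abelian ideal, and therefore central. By Schur's lemma $\Phi\cdot h=-2h(\Phi\,\cdot,\cdot)$ is a multiple of $h$, so $\Phi$ is scalar. ∎

By (1.2) we may identify $(\Lambda^mTM)^2$ with $\mathcal L^{m+r}$. As usual when taking such powers, $\mathcal L$ is understood to be oriented; locally this is automatic. A non-degenerate section $h$ of $\mathcal L^*\otimes\mathcal B$ then has determinant in $\mathcal L^r$, and we put
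$$\ell:=|\det h|^{1/r},\qquad g:=(\ell h)^{-1}.$$
One recovers $\ell$ as $|\det g|^{-1/(m+r)}$. By Lemma 3.8 and the sentence following it, $h\mapsto g$ is a bijection onto the metrics with values in $\mathcal B^*$. A Weyl connection preserves $h$ if and only if it preserves $g$. In that case it preserves $\ell$, and for any function $c$, (W1) and (1.1) give
$$\nabla^{\mathbb W}_X(h-c\ell^{-1})=h\big(c\,g(X,\cdot)-\rho_X,\ \cdot\,\big)-dc(X)\,\ell^{-1}.\tag{4.3}$$

*Proof of Theorem B(1).* Let $s=h+Z+\lambda$ be a lift with $\nabla^{\mathbb W}s\in\operatorname{im}\partial$. By (W2) we may replace $Z$ by $Z-h(\alpha,\cdot)$, so there is a Weyl structure with $Z=0$. The component of $\nabla^{\mathbb W}s$ in $T^*M\otimes\mathcal L^*\otimes\mathcal B$ is then $\nabla h$. It vanishes, since $\operatorname{im}\partial$ has no such component. Thus $\nabla$ is the Levi-Civita connection of $g$.

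Conversely, let $g$ be compatible and $n>1$. With $c:=\frac1m\operatorname{tr}_g\rho$, the first term on the right of (4.3) is trace-free. By Lemma 4.2, $h$ is a solution. ∎

### 4.3 Normalised Ricci curvature and Einstein metrics

**Proposition 4.3.** *Every Weyl connection satisfies $\mathrm{Ric}=-\square\rho$, where*
$$\square\rho:=\mu\rho-\rho-\rho^\top+\pi(\rho).$$
*The operator $\square$ acts by $\mu$ on $\Lambda^2T^*$, by $\mu-2+r$ on $B^*$, and by $\mu-2$ on the complement $S^2T^*\cap\ker\pi$. If $m\ge2$, the first two scalars are positive. Moreover $\square$ is invertible unless $n=1$ and $m\le2$.*

*Proof.* By (W3),
$$-\mathrm{Ric}(X,Y)=\textstyle\sum_i\varepsilon^i([[e_i,\rho_X],Y])-\sum_i\varepsilon^i([[X,\rho_{e_i}],Y]).$$
The first sum is $\operatorname{tr}_T[Y,\rho_X]=\mu\rho(X,Y)$. By (4.1) the second is $(\rho+\rho^\top-\pi(\rho))(X,Y)$. The eigenvalues now follow from Lemma 4.1.

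Since $b\le\frac12m(m+1)$, (3.3) gives $r\ge1$, with equality only if $B^*=S^2T^*$. So for $m\ge2$ we have $\mu-2+r=\frac12(m+3r-4)>0$. The third eigenvalue occurs only if $r>1$, and vanishes only if $m+r=4$. For $m\ge2$ this forces $m=r=2$, so $n=1$. Finally, $m=1$ implies $b=n=1$. ∎

*Proof of Theorem B(2).* Suppose that $h$ is normal, and apply the proof of (1) to its parallel lift. This lift takes the form $h-c\ell^{-1}$, and (4.3) shows that $\rho=cg$ with $c$ constant. Since $g$ takes values in $\mathcal B^*$, it is Einstein by Proposition 4.3.

Conversely, let $g$ be a compatible Einstein metric, with $n>1$ or $m>2$. Then $\square$ is invertible and has $g$ as an eigenvector, so $\rho=cg$ with $c$ constant. By (4.3), $h-c\ell^{-1}$ is parallel, and $h$ is a normal solution.

It remains to treat a solution $h$ with $g$ Einstein when $n=1$ and $m\le2$. If $m=1$, then $\partial=0$ and every solution is normal. If $m=2$, then $b=1$, so $h$ spans $\mathcal L^*\otimes\mathcal B$. For the lift used in (1), the right-hand side of (4.3) lies in $\operatorname{im}\partial$, which now forces $\rho-cg$ to be skew. Thus $\rho$ takes values in $\Lambda^2T^*M\oplus\mathcal B^*$, where $\square$ is invertible, and the preceding argument applies. ∎

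## Appendix: The parameters $r$ and $n$

In [9], $n+1$ is the size of a maximal orthogonal set of long roots in $\mathbb W$, and $r$ is the dimension of an off-diagonal Peirce space. We check that this agrees with our definition. Nothing above depends on the check.

We work over $\mathbb C$. A real linear function attains its maximum over the roots at a long root, namely the highest root for a positive system making the function dominant. In particular $\nu$ is long, being the only root at which $\delta$ is maximal.

**Proposition A.1.** *Let $\nu_0,\dots,\nu_k$ be a maximal set of mutually orthogonal long roots in $\mathbb W$. Then $\sum_i\nu_i^\vee=2\xi$ and $k=n$. If $\nu_0=\nu$, then for $i\geq 1$ the Peirce space*
$$\mathbb W_{0i}:=\{x\in\mathbb W\mid[\nu_0^\vee,x]=x=[\nu_i^\vee,x]\}$$
*has dimension $r$.*

*Proof.* The product $w$ of the reflections in the $\nu_i$ satisfies $w\xi=\xi-\sum_i\nu_i^\vee$. Suppose that a root $\gamma$ has $\gamma(\xi)=\gamma(w\xi)=1$. It maximises $\xi+w\xi$, so we may take it to be long. The numbers $\gamma(\nu_i^\vee)$ sum to zero, and they are non-negative because $\gamma+\nu_i$ is not a root. They therefore all vanish, contradicting maximality.

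So no such root exists, and a positive system making $w\xi-\xi$ dominant makes both $w\xi$ and $-\xi$ dominant. The parabolics $w\cdot\mathfrak q$ and $\hat{\mathfrak q}$ then share a Borel subalgebra. They are conjugate by self-duality, hence equal. Thus $w\xi=-\xi$, that is, $\sum_i\nu_i^\vee=2\xi=\sigma+\delta$. Since $\xi$ and $\xi'$ have the same norm, $\langle\sigma,\delta\rangle=0$. Taking norms gives $2(k+1)=2n+2$.

If $\nu_0=\nu$, the $\nu_i^\vee$ with $i\ge1$ sum to $\sigma$. Their eigenvalues on $\mathfrak h_{1,0}$ are non-negative integers with sum $1$, and they act trivially on $L^*$. By Proposition 3.5,
$$\dim\mathbb W_{0i}=\operatorname{tr}_{\mathfrak h_{1,0}}\nu_i^\vee=\tfrac12\operatorname{tr}_V\nu_i^\vee=\tfrac r2\langle\sigma,\nu_i^\vee\rangle=r.\qquad∎$$
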